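\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,titlesec,enumerate}
\usepackage[margin=1in]{geometry}

\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\disj}{\mathrm{disj}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Ext}{Ext}
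\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Kost}{Kost}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Nearby cycles of Whittaker sheaves via torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of J. Campbell's description of the nearby cycles of a degenerating Whittaker sheaf on Drinfeld's compactification. The description has two parts: the graded pieces of the monodromy filtration are given by Picard-Lefschetz oscillators, and the restrictions to the defect strata by the Chevalley complex of the dual nilpotent Lie algebra. The earlier proofs rest on a theorem of Raskin or of Arinkin and Gaitsgory, combined with either weights for irregular D-modules or the action of the dual Lie algebra on Eisenstein series. We replace all of these by elementary arguments with actions of the multiplicative group.
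\end{abstract}

\section{Introduction}

\subsection{} In this article we revisit the perverse sheaf on Drinfeld's compactification which arises from a Whittaker sheaf when its character is scaled to zero. Campbell \cite{C} showed that this sheaf of nearby cycles is tilting, and expressed its monodromy filtration through the Picard-Lefschetz oscillators of Schieder \cite{S1}. Our purpose is to prove both results more simply. The only nonformal property of the Whittaker sheaf that we will assume is its cleanness.

\subsection{} Let $X$ be a smooth connected projective curve and $G$ a connected reductive group, both over an algebraically closed field $k$ of characteristic zero. Choose opposite Borel subgroups $B = TN$ and $B^- = TN^-$. We write $\alpha_i$ ($i \in I$) for the simple coroots, $R^+$ for the positive coroots, $\rho$ for their half-sum, and $\Lambda^{\pos}$ for the monoid they generate. A perverse sheaf is a holonomic D-module, possibly irregular. For $p$ smooth of relative dimension $d$ we put $p^{\Delta} = p^*[d]$.

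Let $Y = \overline{\Bun}_{N^{\omega}}$ be Drinfeld's compactification of the stack of $N$-bundles twisted by $\rho(\omega_X)$. The open substack $\Bun_{N^{\omega}}$ carries a function $\ev = \sum_i \ev_i$, where $\ev_i$ is the class in $H^1(X,\omega_X) = k$ attached to the $i$th simple root. Fix a nontrivial exponential D-module $\chi$ on $\G_a$. By \cite{FGV}, the $!$- and $*$-extensions of $\ev^{\Delta}\chi$ to $Y$ coincide. This clean extension is the Whittaker sheaf $\sW_1$.

Any dominant regular cocharacter of $T$ gives an action $a : \G_m \times Y \to Y$ for which
\begin{equation}
\ev(a(t,y)) = \sum_i t^{m_i}\ev_i(y), \qquad m_i > 0.
\label{scaling}
\end{equation}
Put $\sW = a^{\Delta}\sW_1$. We study the unipotent nearby cycles $\Psi(\sW)$ at $t = 0$, a perverse sheaf on $Y$, together with the logarithm $\eta$ of its monodromy.

\subsection{} The degree of the defect divisor decomposes $Y$ into strata $\fj_{=\mu} : Y_{=\mu} \to Y$, for $\mu = \sum n_i\alpha_i \in \Lambda^{\pos}$. The divisor itself defines a smooth surjection
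\[ \fm_{\mu} : Y_{=\mu} \longrightarrow X^{\mu} := \prod_i X^{(n_i)}. \]
Let $\Omega^{\mu}$ be the perverse sheaf on $X^{\mu}$ which Braverman and Gaitsgory \cite{BG2} attach to the cohomological Chevalley complex of $\check{\mathfrak{n}}$, the maximal nilpotent subalgebra of the dual Lie algebra.

\begin{theorem}[{\cite[Theorem 1.3.1]{C}}]
We have $\fj_{=\mu}^!\Psi(\sW) \cong \fm_{\mu}^{\Delta}\Omega^{\mu}$ for all $\mu \in \Lambda^{\pos}$.
\label{strata}
\end{theorem}

Applying this to $\chi^{-1}$ and dualizing, one finds that the $*$-restrictions are perverse as well. Thus $\Psi(\sW)$ is tilting.

\subsection{} The monodromy filtration $F_{\bullet}$ of $\Psi(\sW)$ is characterized by the conditions $\eta F_n \subset F_{n-2}$ and $\eta^n : \gr_n \tilde{\to} \gr_{-n}$ for $n \geq 0$. The Lie algebra $\sltwo$ acts on $\gr \Psi(\sW)$, with lowering operator $\eta$ and with $\gr_n$ in weight $n$. In the proofs, the word ``weight'' always refers to this action.

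Let $\std$ be the two-dimensional irreducible representation of $\sltwo$. The representation $\sgn \otimes \std^{\otimes n}$ of the symmetric group $\Sigma_n$ defines a local system on the locus of multiplicity-free divisors in $X^{(n)}$. Denote by $\sP_n$ the intermediate extension of its perverse shift. Let $\Kost(\mu)$ be the set of ways $\fk$ of writing $\mu = \sum_{\beta \in R^+} n_{\beta}\beta$ with integers $n_{\beta} \geq 0$. Addition of divisors gives a finite map $\iota^{\fk} : X^{\fk} := \prod_{\beta} X^{(n_{\beta})} \to X^{\mu}$. The \emph{Picard-Lefschetz oscillator} is the semisimple perverse sheaf with $\sltwo$-action
\[ \sP^{\mu} = \bigoplus_{\fk \in \Kost(\mu)} \iota^{\fk}_*\big(\boxtimes_{\beta} \, \sP_{n_{\beta}}\big). \]
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.4.1]{C}}]
As perverse sheaves with $\sltwo$-action,
\[ \gr \Psi(\sW) \cong \bigoplus_{\mu \in \Lambda^{\pos}} \fj_{=\mu,!*}\fm_{\mu}^{\Delta}\sP^{\mu}. \]
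\label{main}
\end{theorem}

\subsection{} Like Campbell, we argue by induction on Zastava spaces, where factorization reduces the problem to the simple constituents supported on the main diagonal. There should be two of these if $\mu$ is a coroot, and none otherwise. One has to count them, show that the monodromy links them, and split them off.

In \cite{C} the count relies on Theorem \ref{strata}, which is deduced either from a theorem of Arinkin and Gaitsgory \cite{AG} or from Raskin's computation of the Whittaker cohomology of Zastava spaces \cite{R}. The other two steps are carried out once using Mochizuki's weights for irregular D-modules \cite{M}, and once using the relation $[e,f] = h$ for the operators on compactified Eisenstein series constructed in \cite{FFKM}. These are the only proofs we know of. We use none of the four results just cited, and proceed as follows.

\begin{enumerate}[(1)]
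\item The count requires only an Euler characteristic. We compute it from the fixed points of loop rotation and obtain the Weyl denominator (Proposition \ref{euler}).
\item The monodromy links the two constituents because $\G_m$ has no fixed points on the open Zastava space, whose equivariant cohomology is therefore bounded (Section \ref{monodromy}).
\item The constituents split off for reasons of parity (Lemma \ref{simples}).
\end{enumerate}

No low rank cases need separate treatment, and Theorem \ref{strata} comes out at the end as a consequence. Besides cleanness, the basic geometry of Zastava spaces and general facts about sheaves, the proof of Theorem \ref{main} uses one result: the intersection cohomology of Zastava spaces, computed in \cite{BFGM} by means of the classical decomposition theorem. For Theorem \ref{strata} we also need the geometric realization of $\Omega^{\mu}$ in \cite{BG2}. Neither result involves Whittaker sheaves or nearby cycles, and both also underlie \cite{C}.

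\subsection{} Several of the ideas have precedents. The inductive scheme, and the use of an $\Ext^1$-vanishing in its last step, are Campbell's. Lemma \ref{contraction} is modeled on Schieder's computation of stalks of nearby cycles on the Vinberg degeneration \cite{S2}. Proposition \ref{euler} is a numerical consequence of the theorem in \cite{R}, which is a form of the Casselman-Shalika formula. Our direct proof of it uses a twisted loop rotation familiar from affine Springer fibers \cite{LS}. Step (2) is an instance of the localization theorem, which Braverman \cite{Br} applied to Zastava spaces for other purposes.

\section{Zastava spaces as local models}

\subsection{} The symbol $H^n$ applied to a complex of sheaves denotes perverse cohomology. We write $k_S$ for the constant sheaf, so that $\IC_S = k_S[\dim S]$ for smooth $S$, and $\otimes$ for the tensor product with unit $k_S$. For a function $f$ on a smooth $S$, let $e^f$ be the pullback of $\chi$, placed in the same degree as $k_S$. The multiplicity of a simple constituent $L$ in $K$ is $[K:L]$.

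We use two standard properties of a smooth surjection $p$. First, if its fibers are connected then $p^{\Delta}$ is fully faithful on perverse sheaves \cite[4.2.5]{BBD}. Second, $K$ is semisimple if and only if $p^{\Delta}K$ is. Indeed, semisimplicity means that for every irreducible closed $i : S \hookrightarrow \operatorname{supp} K$ the map $H^0i^!K \to H^0i^*K$ is generically an isomorphism of semisimple local systems, and in characteristic zero semisimplicity of a representation can be tested on a subgroup of finite index.

\subsection{} As usual, $Y$ is formed after replacing $G$ by a central extension whose derived group is simply connected. The embedding $\fj_{=0}$ is affine \cite[Proposition 3.3.1]{FGV}. A fiber of $\fm_{\mu}$ classifies bundles for a twisted form of $N$. It is a tower of torsors under stacks $\A^m \times \pt/\G_a^n$, hence is acyclic and simply connected.

The Zastava space $Z^{\mu}$ is the scheme classifying a point of $Y$ together with a generically transverse $B^-$-reduction, such that the divisor of nontransversality has degree $\mu$. This divisor defines $\pi : Z^{\mu} \to X^{\mu}$. From $Y$ the space $Z^{\mu}$ inherits an action $a$ over $X^{\mu}$, strata $Z^{\mu}_{=\nu}$ for $0 \leq \nu \leq \mu$, and the function $\ev$ on the open stratum $\fj : \mathring{Z}^{\mu} \to Z^{\mu}$. We recall its standard properties, for which see \cite{BFGM} and, regarding $\ev$, \cite{FGV}.

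\begin{enumerate}[(Z1)]
\item The variety $\mathring{Z}^{\mu}$ is smooth and irreducible of dimension $2\dim X^{\mu}$. The closed stratum $Z^{\mu}_{=\mu}$ is the image of a section $s$ of $\pi$, and we identify it with $X^{\mu}$. The action $(t,z) \mapsto a(t^{-1},z)$ extends to the monoid $\A^1$, with $0$ acting by $s\pi$.

\item Choose a coordinate $z$ at $x \in X$. The reduced fiber of $\mathring{Z}^{\mu}$ over $\mu x$ consists of the cosets $n \in N((z))/N[[z]]$ lying in $N^-((z))z^{-\mu}G[[z]]$. On it $\ev(n) = \sum_i \Res n_i(z)\,dz$, where the $n_i$ are the simple root coordinates of $n$.

\item \emph{Factorization.} Over the locus of disjoint divisors in $X^{\mu_1} \times X^{\mu_2}$, the pullback of $Z^{\mu_1+\mu_2}$ is identified with $Z^{\mu_1} \times Z^{\mu_2}$. These identifications are associative, commutative and $\G_m$-equivariant. The defect divisor and $\ev$ are additive with respect to them.

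\item \emph{Charts.} For $\lambda$ sufficiently dominant, both maps in
\[ Z^{\mu} \stackrel{p}{\longleftarrow} (Z^{\mu} \times \mathring{Z}^{\lambda})_{\disj} \stackrel{\phi}{\longrightarrow} Y \]
are smooth, where $\phi$ is the composite through $Z^{\mu+\lambda}$. The projection $p$ is surjective with connected fibers. As $\lambda$ varies, the images of $(X^{\mu} \times \mathring{Z}^{\lambda})_{\disj}$ cover $Y_{=\mu}$.
\end{enumerate}

Say that perverse sheaves $K$ on $Y$ and $K^{\mu}$ on $Z^{\mu}$ \emph{match} if $\phi^{\Delta}K \cong p^{\Delta}K^{\mu}$ on all of these charts. If the sheaves carry operators, we require the isomorphisms to respect them.

\begin{lemma}
If $K$ and $K^{\mu}$ match, then $H^n\fj_{=\mu}^!K \cong \fm_{\mu}^{\Delta}H^ns^!K^{\mu}$ for all $n$, compatibly with operators.
\label{descent}
\end{lemma}

\begin{proof}
The pullback of $M = H^n\fj_{=\mu}^!K$ to $(X^{\mu} \times \mathring{Z}^{\lambda})_{\disj}$ is $p^{\Delta}H^ns^!K^{\mu}$. So the cohomology sheaves of the $!$-restriction of $M$ to a fiber of $\fm_{\mu}$ become constant on a smooth cover. They are therefore lisse with finite monodromy, and hence constant. Since the fibers are acyclic, base change shows that $\fm_{\mu}^*\fm_{\mu,*}M \to M$ is an isomorphism. Thus $M = \fm_{\mu}^{\Delta}A$ for a perverse sheaf $A$, which is identified by the full faithfulness of $p^{\Delta}$.
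\end{proof}

\subsection{} For $L$ perverse on $X^{\nu}$, let $\IC^{\mu}(L)$ be the intermediate extension to $Z^{\mu}$ of the normalized pullback of $L$ along the defect map $Z^{\mu}_{=\nu} \to X^{\nu}$. It matches $\fj_{=\nu,!*}\fm_{\nu}^{\Delta}L$, and it is simple if $L$ is. We abbreviate $\IC_{\mathring{Z}^{\mu}}$ to $\IC$ in the expressions $\fj_!\IC$ and $\fj_*\IC$.

Here are the two results that we quote. The first is \cite[Theorem 4.5]{BFGM} for the Borel subgroup: Zariski-locally on $X^{\mu}$,
\[ s^!\IC_{Z^{\mu}} \cong \mathscr{U}^{\mu} := \bigoplus_{\fk \in \Kost(\mu)} \iota^{\fk}_*k_{X^{\fk}}. \]
We say ``locally'' because \cite{BFGM} uses a different twisting $T$-bundle. Any two such bundles are isomorphic near the universal divisor, locally on $X^{\mu}$, and then so are the Zastava spaces. In the normalization of \cite{BFGM}, adding defect is a finite map $X^{\nu} \times Z^{\mu-\nu} \to Z^{\mu}$ which identifies $X^{\nu} \times \mathring{Z}^{\mu-\nu}$ with $Z^{\mu}_{=\nu}$. It carries $L \boxtimes \IC_{Z^{\mu-\nu}}$ to $\IC^{\mu}(L)$, so base change gives
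\begin{equation}
s^!\IC^{\mu}(L) \cong \add_*(L \boxtimes \mathscr{U}^{\mu-\nu}) \qquad \text{Zariski-locally on } X^{\mu},
\label{costalk}
\end{equation}
where $\add : X^{\nu} \times X^{\mu-\nu} \to X^{\mu}$ is addition.

The second result, needed only in Section \ref{stratasec}, is \cite[Theorem 4.2]{BG2}:
\begin{equation}
H^0s^!\fj_!\IC \cong \Omega^{\mu}.
\label{omega}
\end{equation}
It is stated there for the strata $X^{\mu} \times \Bun_B$ of $\overline{\Bun}_B$. The form above follows by using the charts (Z4) with a variable $T$-bundle.

\section{Nearby cycles and contraction}

\subsection{} Let $\sL = \mathscr{O}_{\G_m}[\log t]$ be the union of the unipotent Jordan blocks, placed in the same degree as $k_{\G_m}$. Then $H^{\bullet}(\G_m,\sL) = k$. Given a stack $S$ with an action $a$ of $\G_m$, let $i$ and $j$ be the embeddings of $\{0\} \times S$ and $\G_m \times S$ into $\A^1 \times S$. Beilinson's description of nearby cycles \cite{B} reads
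\[ J(M) := \Psi(a^{\Delta}M) = i^*j_*(a^*M \otimes \sL), \]
and $\eta$ is induced by the derivation $\partial/\partial \log t$ of $\sL$. This is the geometric Jacquet functor of \cite{ENV}. It is t-exact and commutes with Verdier duality.

The formula has two immediate consequences. The derivation is surjective with kernel $k_{\G_m}$, so for perverse $M$ we have
\begin{equation}
\ker \eta = H^0i^*j_*a^*M, \quad \text{which is $\G_m$-equivariant.}
\label{kernel}
\end{equation}
Also, multiplication in $\sL$ gives associative and commutative K\"unneth morphisms
\[ \kappa : J(M_1) \boxtimes J(M_2) \longrightarrow J(M_1 \boxtimes M_2), \]
which intertwine $\eta \boxtimes 1 + 1 \boxtimes \eta$ with $\eta$.

\subsection{} Suppose that the monoid $\A^1$ acts on a separated scheme $V$ of finite type, with $0$ acting by a retraction $\pi$ onto the fixed locus $s : V_0 \to V$. The \emph{contraction principle} \cite[Proposition 3.2.2]{DG} says that $\pi_*K \to s^*K$ is an isomorphism whenever $K$ is a successive extension of $\G_m$-equivariant complexes. We apply it to the total space of the degeneration.

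\begin{lemma}
Let $Z$ be a Zastava space or a product of such. For holonomic $M$ on $Z$ there are natural isomorphisms $s^*J(M) \cong \pi_*M$ and $s^!J(M) \cong \pi_!M$.
\label{contraction}
\end{lemma}

\begin{proof}
By (Z1), the action $c \cdot (t,z) = (ct,a(c^{-1},z))$ contracts $\A^1 \times Z$ onto the image of $s$ in $\{0\} \times Z$. The map $a$ is invariant, so $j_*(a^*M \otimes \sL)$ is a colimit of successive extensions of equivariant complexes. Hence $s^*J(M)$ is the direct image of $a^*M \otimes \sL$ along $(t,z) \mapsto \pi(z)$. The automorphism $(t,z) \mapsto (t,a(t,z))$ of $\G_m \times Z$ identifies this with $H^{\bullet}(\G_m,\sL) \otimes \pi_*M = \pi_*M$. The second isomorphism follows by duality.
\end{proof}

\subsection{} On $Z^{\mu}$ put $\sW_1^{\mu} = \fj_!e^{\ev}[\dim Z^{\mu}]$ and $\Psi^{\mu} = J(\sW_1^{\mu})$.

\begin{lemma}
The extension $\sW_1^{\mu}$ is clean, and $\Psi(\sW)$ matches $\Psi^{\mu}$ compatibly with $\eta$. Moreover $\kappa$ identifies $\Psi^{\mu_1} \boxtimes \Psi^{\mu_2}$ with the pullback of $\Psi^{\mu_1+\mu_2}$ on $(Z^{\mu_1} \times Z^{\mu_2})_{\disj}$.
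\label{factor}
\end{lemma}

\begin{proof}
On a chart we have $\phi^{\Delta}\sW_1 = p^{\Delta}\sW_1^{\mu} \otimes e^{\ev'}$, where $\ev'$ is the function $\ev$ on the factor $\mathring{Z}^{\lambda}$. This gives cleanness. By (\ref{scaling}), $\ev' \circ a$ extends regularly across $t = 0$ and vanishes there. So the twist by $e^{\ev'}$ affects neither nearby cycles nor $\eta$ and $\kappa$, and the sheaves match.

By (Z3), it remains to show that the cone $C^{\mu_1,\mu_2}$ of $\kappa$ for the pair $(\sW_1^{\mu_1},\sW_1^{\mu_2})$ vanishes. The counits $\pi^*\pi_*\sW_1^{\mu_r} \to \sW_1^{\mu_r}$ for $r = 1,2$ are inverted by $\pi_*$, and so is their external product. By Lemma \ref{contraction} all three are inverted by $s^*J$. For complexes of the form $\pi^*P$ the family $a^*\pi^*P$ is constant and $\kappa$ is an isomorphism. Hence $s^*C^{\mu_1,\mu_2} = 0$ for all $\mu_1,\mu_2$.

Let $C$ be the cone of $\kappa$ for $(\sW_1,\sW_1)$ on $Y \times Y$. It agrees with $C^{\mu_1,\mu_2}$ on products of charts, so by (Z4) its $*$-restriction to every $Y_{=\mu_1} \times Y_{=\mu_2}$ vanishes. Thus $C = 0$, and in turn $C^{\mu_1,\mu_2} = 0$.
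\end{proof}

The monodromy filtration of a tensor product is the tensor product of the monodromy filtrations \cite[1.6.9]{D}. So the sheaves $\gr \Psi^{\mu}$ factorize $\sltwo$-equivariantly. Since $\dim Z^{\mu}$ is even, the factorization of $\sW_1^{\mu}$, and hence that of $\gr\Psi^{\mu}$, is compatible with permutations of the factors.

\begin{lemma}
The restriction of $\Psi^{\mu}$ to $\mathring{Z}^{\mu}$ is $\IC$. The resulting map $\fj_!\IC \to \Psi^{\mu}$ is injective with image contained in $\ker \eta$, and the map $\Psi^{\mu} \to \fj_*\IC$ is surjective.
\label{ends}
\end{lemma}

\begin{proof}
By (\ref{scaling}), $e^{\ev \circ a}$ extends to a lisse sheaf on $\A^1 \times \mathring{Z}^{\mu}$ which is constant at $t = 0$. So $\Psi^{\mu} = \IC$ and $\eta = 0$ on $\mathring{Z}^{\mu}$, and $\eta$ kills the image of $\fj_!\IC$ by adjunction.

Let $\sG_!$ and $\sG_*$ be the two extensions to $\A^1 \times Z^{\mu}$ of the perverse shift of this lisse sheaf. They are perverse because $\fj$ is affine, and by cleanness both equal $a^{\Delta}\sW_1^{\mu}$ for $t \neq 0$. Consider the triangles
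\[ i^*\sG_![-1] \longrightarrow \Psi^{\mu} \longrightarrow \Phi(\sG_!), \qquad \Phi(\sG_*) \longrightarrow \Psi^{\mu} \longrightarrow i^!\sG_*[1], \]
where $\Phi$ is the t-exact functor of unipotent vanishing cycles. By base change $i^*\sG_![-1] = \fj_!\IC$ and $i^!\sG_*[1] = \fj_*\IC$. All terms are thus perverse, and both triangles are short exact sequences.
\end{proof}

The corollary to Theorem 1.4.1 in the preprint version of \cite{C} asserts that $\fj_!\IC$ is all of $\ker\eta$. This is incompatible with Theorem \ref{main}, and we do not claim it. For $G = SL_2$ and $\mu = 2\alpha$, the lowest weight vectors in $\sP_2$ have generic rank two, whereas the constituents of $\fj_!\IC$ supported on $X^{(2)}$ have total rank one.

\section{Restriction to the diagonal}

\subsection{} The right hand side of Theorem \ref{main} matches the semisimple perverse sheaf
\[ \sQ^{\mu} := \bigoplus_{0 \leq \nu \leq \mu} \IC^{\mu}(\sP^{\nu}). \]
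For $K$ on $Z^{\mu}$ and $x \in X$, let $\eu_x(K)$ be the Euler characteristic of the $*$-fiber of $s^!K$ at $\mu x$. It depends only on the class $[K]$ in the Grothendieck group.

\begin{proposition}
Both $\eu_x(\sQ^{\mu})$ and $\eu_x(\Psi^{\mu})$ equal the coefficient of $q^{\mu}$ in $\prod_{\beta \in R^+}(1-q^{\beta})$.
\label{euler}
\end{proposition}

\begin{proof}
The fiber of $\sP_n$ at $nx$ is $(\sgn \otimes \std^{\otimes n})^{\Sigma_n}[n] = (\bigwedge^n\std)[n]$. So the Euler characteristics of the fibers of the $\sP^{\nu}$ at $\nu x$ have generating function $\prod(1-q^{\beta})^2$. For the $\mathscr{U}^{\nu}$ the generating function is $\prod(1-q^{\beta})^{-1}$. The claim for $\sQ^{\mu}$ now follows from (\ref{costalk}).

By Lemma \ref{contraction}, $\eu_x(\Psi^{\mu})$ is the Euler characteristic of $H_c^{\bullet}(S^{\mu},e^{\ev})$, where $S^{\mu}$ is the fiber described in (Z2). Let $c \in \G_m$ act on $N((z))/N[[z]]$ by
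\[ n(z) \longmapsto \rho(c)\,n(cz)\,\rho(c)^{-1}, \]
with $\rho$ viewed as a cocharacter of the adjoint torus. This action preserves $S^{\mu}$ and $\ev$. The nonfixed points of $S^{\mu}$ can be cut into finitely many locally closed pieces $\G_m \times S'$ on which $\ev$ is pulled back from $S'$. These contribute zero, so only the fixed points matter.

Every coset has a unique representative in $\ker(N[z^{-1}] \to N)$. Hence the fixed points are the elements $z^{-\rho}uz^{\rho}$ with $u \in N$, and on them $\ev$ is the nondegenerate character $\psi(u) = \sum u_i$. Let $w$ be the element of the Weyl group for which $u \in N^-wB^-$. Since $z^{-\rho}B^-z^{\rho} \subset G[[z]]$, we have
\[ z^{-\rho}uz^{\rho} \in N^-((z))\,z^{w\rho-\rho}\,G[[z]]. \]
Therefore $\sum_{\mu}\eu_x(\Psi^{\mu})q^{\mu} = \sum_w c_w\,q^{\rho-w\rho}$, where $c_w$ is the Euler characteristic of $H_c^{\bullet}(N \cap B^-wB^-,e^{\psi})$.

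Let $\sigma$ be a simple reflection. The union $B^-wB^- \cup B^-w\sigma B^-$ is stable under right multiplication by the corresponding simple root subgroup of $N$. As $\psi$ is nontrivial on that subgroup, $c_w + c_{w\sigma} = 0$. Clearly $c_1 = 1$, so $c_w = (-1)^{\ell(w)}$. The Weyl denominator formula finishes the proof.
\end{proof}

\subsection{} Let $\mu \neq 0$. Write $\Delta : X \to X^{\mu} \subset Z^{\mu}$ for the embedding $x \mapsto \mu x$, call its image \emph{the diagonal}, and put $\delta = \Delta_*\IC_X$. The part of $\sQ^{\mu}$ supported on the diagonal is $\std \otimes \delta$ if $\mu$ is a coroot, and zero otherwise.

\begin{lemma}
Let $K \not\cong \delta$ be a simple summand of $\sQ^{\mu}$.
\begin{enumerate}[(i)]
\item The sheaves $H^ns^!K$ and $H^{-n}s^*K$ have no constituents supported on the diagonal, except when $\mu$ is a coroot, $K = \IC_{Z^{\mu}}$ and $n = 1$. In that case each has exactly one, namely $\delta$.
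\item If $K$ occurs in odd weight, then $\Ext^1(\delta,K) = 0 = \Ext^1(K,\delta)$.
\end{enumerate}
\label{simples}
\end{lemma}

\begin{proof}
Representations of symmetric groups are self-dual, so $K$ is Verdier self-dual. It is therefore enough to treat $s^!K$ and $\Ext^1(\delta,K)$.

Write $K = \IC^{\mu}(L)$, where $L$ lies in the summand of $\sP^{\nu}$ indexed by a partition of $\nu$ into $l$ coroots. The weights of that summand are congruent to $l$ modulo $2$, and $L$ is a summand of the direct image of $k_{X^l}[l]$. By (\ref{costalk}), $s^!K$ is locally a sum of direct summands of complexes
\[ \iota_*k_{X^r}[l], \qquad \iota : X^r \to X^{\mu}, \quad \iota(x_1,\dots,x_r) = \beta_1x_1 + \dots + \beta_rx_r, \]
one for each partition of $\mu-\nu$ into $r-l$ coroots.

Since $\iota$ is finite, all constituents of such a complex have $r$-dimensional support. The value $r = 1$ occurs only if $\mu$ is a coroot and either $l = 1$, $K = \delta$, or $l = 0$, $K = \IC_{Z^{\mu}}$. In the latter case the term is $\delta[-1]$. This proves (i), as a Zariski-locally constant sheaf on $X$ is constant.

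By base change $\Delta^!\iota_*k_{X^r}[l] = \IC_X[l+1-2r]$. So for odd $l$ the complex $\Delta^!K$ lives in even degrees. It also lives in positive degrees, because $K$ is simple and not supported on the diagonal. Thus it lives in degrees $\geq 2$, which proves (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{} We prove the following local version.

\begin{theorem}
For every $\mu \in \Lambda^{\pos}$ we have $\gr \Psi^{\mu} \cong \sQ^{\mu}$, compatibly with the actions of $\sltwo$.
\label{zmain}
\end{theorem}

Suppose that this is known for all $\nu$ in a downward closed subset of $\Lambda^{\pos}$, and let $Y'$ be the open union of the corresponding strata. By (Z4) and Lemma \ref{factor}, $\gr\Psi(\sW)$ is semisimple on a smooth cover of $Y'$, hence on $Y'$. There it is the sum of the intermediate extensions of the sheaves $H^0\fj_{=\nu}^!\gr\Psi(\sW)$. By Lemma \ref{descent} these are $\fm_{\nu}^{\Delta}H^0s^!\sQ^{\nu} = \fm_{\nu}^{\Delta}\sP^{\nu}$. So Theorem \ref{main} holds over $Y'$. In particular, Theorem \ref{zmain} implies Theorem \ref{main}.

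The rest of this section proves Theorem \ref{zmain} by induction. The case $\mu = 0$ is trivial, so fix $\mu \neq 0$ and assume the theorem for all $\nu < \mu$.

\subsection{} \label{away} We first construct the isomorphism away from the diagonal. We have just seen that Theorem \ref{main} holds where the defect is $< \mu$. Pulling back to a chart and using the full faithfulness of $p^{\Delta}$, we obtain the isomorphism over $Z^{\mu} \setminus X^{\mu}$. By factorization, $\gr\Psi^{\mu}$ is also semisimple over $\pi^{-1}(X^{\mu} \setminus \Delta(X))$. These two open sets cover $Z^{\mu} \setminus \Delta(X)$, so $\gr\Psi^{\mu}$ is semisimple there. It remains to identify its summand $R$ supported on $X^{\mu} \setminus \Delta(X)$ with the restriction of $\sP^{\mu}$.

Let $\mu = \mu_1 + \dots + \mu_r$ with $r \geq 2$ and all terms nonzero, and let $\Sigma$ be the group permuting equal terms. The pullback of $R$ to $(\prod_m X^{\mu_m})_{\disj}$ is $\boxtimes_m\sP^{\mu_m}$, equivariantly for $\Sigma$ and $\sltwo$. It follows that $R$ is a sum of intermediate extensions of shifted local systems on the strata $X^r_{\disj}/\Sigma \subset X^{\mu}$ attached to such decompositions. The one on a given stratum descends from the external product of the diagonal parts of the $\sP^{\mu_m}$.

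This product vanishes unless every $\mu_m$ is a coroot, and then it is $(\std \otimes k_X[1])^{\boxtimes r}$. Because of the odd shift, $\Sigma$ acts through $\sgn \otimes \std^{\otimes r}$. These are exactly the local systems that define $\sP^{\mu}$.

\subsection{} \label{count} Next we count the constituents on the diagonal. Put $\epsilon = 1$ if $\mu$ is a coroot and $\epsilon = 0$ otherwise. By Section \ref{away}, the constituents of $\Psi^{\mu}$ and $\sQ^{\mu}$ not supported on the diagonal agree, with multiplicities. In particular Lemma \ref{simples} applies to them.

The quotient $\fj_*\IC$ of $\Psi^{\mu}$ contains $\IC_{Z^{\mu}}$ once and is killed by $s^!$. Lemma \ref{simples}(i) gives
\[ 0 = \sum_n (-1)^n[H^ns^!\fj_*\IC:\delta] = [\fj_*\IC:\delta] - \epsilon. \]
By duality $[\fj_!\IC:\delta] = \epsilon$ as well. Using Lemma \ref{ends}, define subsheaves $\sK_0 \subset \sK \subset \Psi^{\mu}$ by
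\[ \sK = \ker(\Psi^{\mu} \to \fj_*\IC), \qquad \sK_0 = \sK \cap \fj_!\IC = \ker(\fj_!\IC \to \IC_{Z^{\mu}}). \]
Each of $\sK_0$ and $\Psi^{\mu}/\sK$ contains $\delta$ with multiplicity $\epsilon$, while the diagonal part of $\sQ^{\mu}$ is $\delta^{\oplus 2\epsilon}$. Hence $[\Psi^{\mu}] - [\sQ^{\mu}] = [\Delta_*C]$ for an actual perverse sheaf $C$ on $X$.

By Proposition \ref{euler}, every fiber of $C$ has Euler characteristic zero. So $C$ has generic rank zero, and being then a sum of skyscrapers, it vanishes. We conclude that
\begin{equation}
[\Psi^{\mu}] = [\sQ^{\mu}], \quad \text{and $\sK/\sK_0$ has no constituents supported on the diagonal.}
\label{class}
\end{equation}

If $\mu$ is not a coroot, then $\gr\Psi^{\mu}$ and $\sQ^{\mu}$ are both intermediate extensions from the complement of the diagonal, and the inductive step is complete. From now on $\mu$ is a coroot.

\subsection{} \label{monodromy} The weights of the two copies of $\delta$ in $\gr\Psi^{\mu}$ are those of a two-dimensional representation of $\sltwo$. We claim that they are $\pm 1$. Suppose instead that both are $0$, and put $\sE = \ker\eta$. Then $\delta$ does not occur in $\Psi^{\mu}/\sE \cong \im\eta$, because $\eta F_0 \subset F_{-2}$ and $\delta$ occurs in neither $F_{-2}$ nor $\Psi^{\mu}/F_0$.

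Call a subquotient of $\Psi^{\mu}$ \emph{negligible} if it contains neither $\delta$ nor $\IC_{Z^{\mu}}$. We have $\sK_0 \subset \fj_!\IC \subset \sE$. The kernel of the map
\begin{equation}
\sE/\sK_0 \longrightarrow \fj_*\IC
\label{compare}
\end{equation}
lies in $\sK/\sK_0$, and its cokernel is a quotient of $\Psi^{\mu}/\sE$. So both are negligible.

By (\ref{kernel}) the sheaf $\sE$ is $\G_m$-equivariant. As $\G_m$ is connected, subquotients of equivariant perverse sheaves are equivariant, and so are all maps between them. Regard an equivariant perverse sheaf $K$ as a complex on $Z^{\mu}/\G_m$, and put
\[ \tau^n(K) = H^n(b_*s^*K), \qquad b : X^{\mu}/\G_m = X^{\mu} \times \pt/\G_m \longrightarrow X^{\mu}. \]
This cohomological functor has the following properties.

\begin{enumerate}[(a)]
\item We have $\tau^n(\delta) = \delta$ for even $n \geq 0$, whereas $\delta$ occurs in no $\tau^n(K)$ with $K$ negligible. This follows from the spectral sequence $H^{\bullet}(\pt/\G_m) \otimes H^{\bullet}(s^*K) \Rightarrow \tau^{\bullet}(K)$ and Lemma \ref{simples}(i).
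\item We have $\tau^n(\fj_!\IC) = 0$ for all $n$, since $s^*\fj_! = 0$.
\item We have $\tau^n(\fj_*\IC) = 0$ for $n \gg 0$. Indeed, by the contraction principle $b_*s^*\fj_*\IC$ is the direct image of a shifted constant sheaf along $\mathring{Z}^{\mu}/\G_m \to X^{\mu}$. By (Z1) the stabilizers on $\mathring{Z}^{\mu}$ are finite, so this direct image is bounded.
\end{enumerate}

Take $n$ large and even. The constituents of $\sK_0$ are one copy of $\delta$ and negligible sheaves, so $\delta$ occurs in $\tau^n(\sK_0)$ by (a). In the exact sequence
\[ \tau^{n-1}(\sE/\sK_0) \longrightarrow \tau^n(\sK_0) \longrightarrow \tau^n(\sE) \]
the second map factors through $\tau^n(\fj_!\IC)$, so it vanishes by (b). Hence $\delta$ occurs in $\tau^{n-1}(\sE/\sK_0)$. Applying (a) to the kernel and cokernel of (\ref{compare}), we find that $\delta$ occurs in $\tau^{n-1}(\fj_*\IC)$. This contradicts (c) and proves the claim.

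\subsection{} Thus $\delta$ occurs once in each of $\gr_1\Psi^{\mu}$ and $\gr_{-1}\Psi^{\mu}$. By Section \ref{away} and (\ref{class}), the other constituents of these two sheaves occur in $\sQ^{\mu}$ in odd weight. Lemma \ref{simples}(ii) shows that both copies of $\delta$ split off:
\[ \gr\Psi^{\mu} = \delta^{\oplus 2} \oplus \mathscr{R}, \]
where $\mathscr{R}$ has no constituents supported on the diagonal. There are no nonzero maps between the two summands, so $\sltwo$ preserves them. The first is $\std \otimes \delta$ because its weights are $\pm 1$. The second is the intermediate extension of its restriction to $Z^{\mu} \setminus \Delta(X)$, which was identified in Section \ref{away}. Hence $\gr\Psi^{\mu} \cong \sQ^{\mu}$, and Theorems \ref{zmain} and \ref{main} are proved. \qed

\section{Proof of Theorem \ref{strata}}
\label{stratasec}

\subsection{} By Lemmas \ref{descent} and \ref{factor} and by (\ref{omega}), it suffices to show that the map
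\[ H^0s^!\fj_!\IC \longrightarrow s^!\Psi^{\mu} \]
is an isomorphism. This is trivial for $\mu = 0$. The map is compatible with factorization, since it is determined by the identification $\Psi^{\mu}|_{\mathring{Z}^{\mu}} = \IC$. So by induction it is an isomorphism away from the diagonal.

In particular $H^ns^!\Psi^{\mu}$ is supported on the diagonal for $n > 0$. In the notation of Section \ref{count} we have $s^!\Psi^{\mu} = s^!\sK$, and the constituents of $\sK$ are simple summands of $\sQ^{\mu}$ other than $\IC_{Z^{\mu}}$. By Lemma \ref{simples}(i), and because $s^!\delta$ is perverse, $H^ns^!\sK$ has no constituents supported on the diagonal for $n > 0$. Hence $s^!\Psi^{\mu}$ is perverse.

Finally, $H^0s^!$ takes the largest subsheaf supported on $X^{\mu}$. So our map is the inclusion $A \cap \fj_!\IC \subset A$, where $A = H^0s^!\Psi^{\mu} \subset \sK$. Its cokernel is supported on the diagonal and embeds into $\sK/\sK_0$, so it vanishes by (\ref{class}). \qed

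\medskip

Together with Lemma \ref{contraction}, this also recovers the isomorphism $\pi_!\sW_1^{\mu} \cong \Omega^{\mu}$ of \cite[Theorem 4.6.1]{R}.

\end{document}
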